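# The tropical moment of a Jacobian via shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong and Shokrieh found an explicit formula for the tropical moment $I$ of the Jacobian of a metric graph. They deduced that $8I+4\tau=\ell$, where $\tau$ is the tau invariant and $\ell$ is the total length. We give a short, self-contained proof of both statements. To each point of the Voronoi cell we attach a shortest-path function on the graph, and we compute the derivative of this function in two ways.

## 1. The theorem, and what is new

Let $\Gamma$ be a compact connected metric graph of total length $\ell(\Gamma)$. Fix a model $G$ of $\Gamma$: a finite graph without loops, possibly with multiple edges, with edge lengths $\ell(e)>0$. Orient each edge $e$ and identify it with $[0,\ell(e)]$. Derivatives on $\Gamma$ are taken in these coordinates.

The lattice $\Lambda=H_1(\Gamma,\mathbb Z)$ spans the space $H=H_1(\Gamma,\mathbb R)$, which carries the norm $\|z\|^2=\sum_e\ell(e)z_e^2$. Its Voronoi cell is
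$$\mathrm{Vor}=\{z\in H:\ \|z\|\le\|z-\lambda\|\ \text{ for all }\lambda\in\Lambda\}.$$
Throughout, $\mathbb E$ denotes the average over $z\in\mathrm{Vor}$ for the uniform probability measure (a point mass if $H=0$). The *tropical moment* of $\mathrm{Jac}(\Gamma)=H/\Lambda$ is
$$I=\mathbb E\,\|z\|^2 .$$

For $x,y\in\Gamma$, let $j_y(\cdot,x)$ be the unique continuous piecewise affine function that vanishes at $y$ and has Laplacian $\delta_x-\delta_y$. The Laplacian at a point is minus the sum of the outgoing slopes. The *effective resistance* is $r(x,y)=j_y(x,x)$, and the *Foster coefficient* of an edge $e=\{u,v\}$ is $\mathsf F(e)=1-r(u,v)/\ell(e)$.

Fix a vertex $q$. The *tau invariant* [2, 3] is
$$\tau=\frac14\int_\Gamma R'(x)^2\,dx,\qquad\text{where } R(x)=r(x,q).$$

**Theorem** (de Jong–Shokrieh [6, Theorems A and B]). *For every $\Gamma$, every model $G$ and every vertex $q$,*
$$I=\frac1{12}\sum_e\mathsf F(e)^2\ell(e)+\frac14\sum_{e=\{u,v\}}\left(r(u,v)-\frac{j_u(v,q)^2+j_v(u,q)^2}{\ell(e)}\right),\tag{A}$$
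$$I+\frac12\,\tau=\frac18\,\ell(\Gamma).\tag{B}$$

Every point of $\Gamma$ is a vertex of some model. So (B) also shows that $\tau$ does not depend on $q\in\Gamma$, a known fact that we do not assume.

**The known proof.** To my knowledge, the only previous proof is that of [6]. Later work uses the result as an input. This includes Wilms's study of the Zhang–Kawazumi invariant [11] and Wang's 2026 proof of the Baker–Rumely conjecture [10].

The proof in [6, §§5–8] starts from the theorem that $\mathrm{Vor}$ is a zonotope. It tiles this zonotope by parallelotopes indexed by spanning trees and integrates over each tile. Its hardest step is to average the squared norms of the centres of the tiles. That step uses the two-edge probabilities of a random spanning tree, the generalized Rayleigh laws of [7], and a long matrix computation. The outcome is (A), from which (B) is deduced.

**What is new.** The contribution of this paper is the proof. We prove (B) directly. For each $z\in\mathrm{Vor}$ we define a function $D_z$ on $\Gamma$ and show that
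$$\int_\Gamma (D_z')^2\,dx=\ell(\Gamma)-4\|z\|^2
\qquad\text{and}\qquad
\mathbb E\int_\Gamma (D_z')^2\,dx=4\tau+4I .$$
The first identity comes from the fact that the length of a path changes at unit speed as its endpoint moves. The second comes from the translation invariance of Haar measure on $H/\Lambda$. Together they give (B), and (A) follows by integrating a polynomial over each edge.

The proof uses no spanning trees, determinants, edge contractions or Rayleigh laws, and no result of [6] or [7]. About $\mathrm{Vor}$ it uses only what holds for every lattice: the defining inequalities, the symmetry $z\mapsto -z$, and the fact that it is a fundamental domain up to a null set.

**Credit for the ingredients.**

- Restricting a translated theta function to the Abel–Jacobi image of the curve, which is in effect what (5) does, is Riemann's device. Mikhalkin and Zharkov [9] used it for tropical curves.
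- Splitting a flow into a path and cycles is classical [5]. For the link between cycles, Voronoi cells and closest vectors, see [1, 8].
- At $z=0$, comparing our two descriptions of $D_z$ shows that path distance equals resistance plus squared distance in the Jacobian. This case is due to Zhang, Xu, Zhou, Cao and Zhang [13, §3.5].
- The use of translation invariance in Lemma 2 is the dithering principle of lattice quantization [12].
- Section 2 is standard. Section 4 is the computation of [6, §§10–11] run backwards, and the edge formula for $\tau$ in it goes back to [4].

Everything we need from this list is proved below.

## 2. Walks and resistance

We work in $L^2(\Gamma)$, with inner product $[f,g]=\int_\Gamma fg\,dx$. A *walk* is a finite concatenation of segments of edges. We identify a walk $\gamma$ with the integer-valued step function that counts, with signs, how often it passes each point. Thus $[f,\gamma]$ is the integral of $f$ along $\gamma$. If $\gamma$ is a simple path, then $\|\gamma\|^2$ is its length.

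Under this identification the closed walks form the lattice $\Lambda$, and the walks from one given point to another form a coset of $\Lambda$. An element $z\in H$ is the function with constant value $z_e$ on each edge $e$, and its $L^2$ norm is the norm of Section 1. Let $\pi$ be the orthogonal projection onto $H$, and write $f^\perp=f-\pi f$.

**Kirchhoff's laws.** Let $\gamma$ be a walk from $y$ to $x$. The step function $\gamma^\perp$ integrates to zero along every closed walk. It is therefore the derivative of a continuous piecewise affine function that vanishes at $y$.

The Laplacian of this function is the net inflow of $\gamma^\perp$, viewed as a flow. This equals $\delta_x-\delta_y$, because $\pi\gamma\in H$ is conserved at every point. So the function is $j_y(\cdot,x)$. Integrating its derivative along a walk $\eta$ from $y$ to a point $\tilde x$ gives
$$j_y(\tilde x,x)=[\gamma^\perp,\eta]=[\gamma^\perp,\eta^\perp],
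\qquad\text{and in particular}\qquad r(x,y)=\|\gamma^\perp\|^2.\tag{1}$$

**Moving along an edge.** Let $e=[0,L]$ be an edge from $u$ to $v$, and let $\gamma_0$ be a walk from $q$ to $u$. For $x\in[0,L]$, let $s_x$ be the segment $[0,x]$ of $e$. Then $\gamma_x=\gamma_0+s_x$ is a walk from $q$ to $x$. Put $b=\pi(s_L)/L$. Since $[w,s_x]=x\,w_e$ for all $w\in H$, we have
$$\pi s_x=x\,b,\qquad [w,b]=w_e\quad(w\in H).\tag{2}$$
Hence $\|s_x^\perp\|^2=x-x^2\|b\|^2$. Taking $x=L$ and using (1) gives $\|b\|^2=\mathsf F(e)/L$.

Put $\alpha=j_u(v,q)$. By (1), $[\gamma_0^\perp,s_L]=-\alpha$. As $\gamma_0^\perp$ is constant on $e$, it follows that $[\gamma_0^\perp,s_x]=-\alpha x/L$. Expanding $R(x)=\|\gamma_0^\perp+s_x^\perp\|^2$, we obtain
$$R(x)=R(u)+\Bigl(1-\frac{2\alpha}{L}\Bigr)x-\frac{\mathsf F(e)}{L}\,x^2 .\tag{3}$$
In particular, $R$ is smooth on each edge.

## 3. Proof of (B)

For $z\in\mathrm{Vor}$ and $x\in\Gamma$, define
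$$D_z(x)=\min\bigl\{\|\gamma-z\|^2:\ \gamma\text{ is a walk from }q\text{ to }x\bigr\}.$$
The minimum exists because it is taken over a coset of $\Lambda$. Moving $x$ by a distance $h$ translates this coset by a vector of norm $\sqrt h$. So $D_z(x)$ is jointly continuous in $(z,x)$.

**Lemma 1.** *For every $z\in\mathrm{Vor}$, the function $D_z$ is piecewise affine, and*
$$\|D_z'\|^2+4\|z\|^2=\ell(\Gamma).$$

*Proof.* Let $x$ be an interior point of an edge $e$. We first show that the minimum defining $D_z(x)$ is attained by a simple path.

Let $\gamma$ be any walk from $q$ to $x$. Subdivide $G$ at $x$, and direct each edge on which $\gamma\neq0$ according to the sign of $\gamma$. No flow leaves the set of vertices reachable from $q$ along directed edges. This set must contain $x$, since otherwise its net outflow would be $1$. So there is a directed simple path $p$ from $q$ to $x$.

Put $c=\gamma-p\in\Lambda$. On the support of $p$ we have $pc=|\gamma|-1\ge0$, so $[p,c]\ge 0$. Also $\|z-c\|\ge\|z\|$, because $z\in\mathrm{Vor}$. Therefore
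$$\|\gamma-z\|^2-\|p-z\|^2=2[p,c]+\bigl(\|z-c\|^2-\|z\|^2\bigr)\ge0 .$$
It follows that
$$D_z(x)=\|z\|^2+\min_p\bigl(\operatorname{length}(p)-2[z,p]\bigr),\tag{4}$$
where $p$ runs over the simple paths from $q$ to $x$.

Such a path consists of a simple path in $G-e$ from $q$ to an end of $e$, followed by the segment of $e$ from that end to $x$. There are finitely many choices for the first part, and they do not depend on $x$. For each choice, $\operatorname{length}(p)$ is affine in $x$ with slope $\pm1$, and $[z,p]$ is affine in $x$ with slope $z_e$. So $D_z$ is piecewise affine, and
$$D_z'+2z=\pm1$$
at all but finitely many points of $\Gamma$.

Squaring and integrating gives $\|D_z'+2z\|^2=\ell(\Gamma)$. Since $D_z$ is continuous, $D_z'$ integrates to zero along every closed walk. Hence $[D_z',z]=0$, and the lemma follows. ∎

**Lemma 2.** $\ \mathbb E\,\|D_z'\|^2=4\tau+4I$.

*Proof.* Fix an interior point $x$ of an edge $e$, and take $\gamma_x$ and $b$ as in Section 2. The walks from $q$ to $x$ form the coset $\gamma_x+\Lambda$. By Pythagoras and (1),
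$$D_z(x)=R(x)+\operatorname{dist}(z-\pi\gamma_x,\Lambda)^2.\tag{5}$$

For almost every $z$, the point $z-\pi\gamma_x$ is congruent modulo $\Lambda$ to a unique interior point $w$ of $\mathrm{Vor}$. By (2), $z-\pi\gamma_{x+h}$ is then congruent to $w-hb$, which lies in $\mathrm{Vor}$ for small $|h|$. For such $h$, formula (5) reads
$$D_z(x+h)=R(x+h)+\|w-hb\|^2 .$$
Differentiating at $h=0$ and using (2), we get
$$D_z'(x)=R'(x)-2w_e .$$

Keep $x$ fixed and let $z$ be uniform on $\mathrm{Vor}$. Modulo $\Lambda$, the map $z\mapsto w$ is a translation of the torus $H/\Lambda$. So $w$ is also uniform on $\mathrm{Vor}$. In particular $\mathbb E\,w_e^2=\mathbb E\,z_e^2$, and $\mathbb E\,w_e=0$ because $\mathrm{Vor}=-\mathrm{Vor}$. Hence
$$\mathbb E\bigl[D_z'(x)^2\bigr]=R'(x)^2+4\,\mathbb E\,z_e^2 .$$
Integrate over $x\in\Gamma$. By Tonelli's theorem the left side gives $\mathbb E\|D_z'\|^2$. The right side gives $4\tau+4\,\mathbb E\sum_e\ell(e)z_e^2=4\tau+4I$. ∎

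Averaging Lemma 1 over $z$ and inserting Lemma 2 yields
$$(4\tau+4I)+4I=\ell(\Gamma),$$
which is (B). ∎

## 4. Proof of (A)

By (B) and the definition of $\tau$,
$$8I=\sum_e\Bigl(\ell(e)-\int_eR'(x)^2\,dx\Bigr).\tag{6}$$
Fix an edge $e$ from $u$ to $v$, keep the notation of Section 2, and write $\mathsf F=\mathsf F(e)$ and $\beta=j_v(u,q)$. The walks $-s_L$ and $-s_L-\gamma_0$ lead from $v$ to $u$ and to $q$ respectively. So (1) gives
$$\beta=[s_L^\perp,\,s_L^\perp+\gamma_0^\perp]=r(u,v)-\alpha .$$
Thus $\mathsf F=1-(\alpha+\beta)/L$, and differentiating (3) gives
$$R'(x)=\frac{\beta-\alpha}{L}+\mathsf F\Bigl(1-\frac{2x}{L}\Bigr).$$
On $[0,L]$ the function $1-2x/L$ has mean $0$ and mean square $1/3$. Therefore
$$\int_eR'(x)^2\,dx=\frac{(\beta-\alpha)^2}{L}+\frac{\mathsf F^2L}{3}.$$
On the other hand, expanding $\mathsf F^2L$ shows that
$$L=\mathsf F^2L+2r(u,v)-\frac{(\alpha+\beta)^2}{L}.$$
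Subtracting, we find that the term of $e$ in (6) is
$$\frac23\,\mathsf F^2L+2\left(r(u,v)-\frac{\alpha^2+\beta^2}{L}\right).$$
Summing over $e$ and dividing by $8$ gives (A). ∎

## 5. An example

Let $\Gamma$ be a circle of length $1$, parametrized by $x\in[0,1]$ with $q=0$. Then $\mathrm{Vor}=[-\frac12,\frac12]$ and $R(x)=x(1-x)$, so $I=\tau=\frac1{12}$. There are two simple paths from $q$ to $x$, and (4) becomes
$$D_z(x)=z^2+\min\{(1-2z)x,\ (1+2z)(1-x)\}.$$
The slope is $1-2z$ for $x<\frac12+z$ and $-1-2z$ for $x>\frac12+z$. Hence $\|D_z'\|^2=1-4z^2$, as in Lemma 1. The average of this over $z$ is $\frac23=4\tau+4I$, as in Lemma 2.
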